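\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\non}{\mathrm{non}\text{-}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
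\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{On geometric Brauer groups, Tate--Shafarevich groups and the non-vanishing of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\newpage

\section{Introduction}
The Brauer group of a noetherian scheme $X$ will always mean the cohomological one,
$$\Br(X)=H^2(X,\GG_m)_{\tor}.$$
We give short proofs of two known finiteness theorems in positive characteristic, one for Brauer groups and one for Tate--Shafarevich groups.

\subsection{Tate conjecture and Brauer group}
Both theorems are motivated by the following conjecture of Tate.
\begin{conj}
Let $K$ be a finitely generated field, $\ell$ a prime invertible in $K$, and $X/K$ a smooth projective variety. Then the classes of divisors on $X$ span $H^2(X_{K^s},\QQ_\ell(1))^{G_K}$.
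\end{conj}
The conjecture holds for $X$ and $\ell$ exactly when $\Br(X_{K^s})^{G_K}(\ell)$ is finite (cf.\ \cite{Tat,Qin}). In characteristic $p$, this condition at one prime controls the whole prime-to-$p$ part.

\subsection{Main theorems}
\begin{thm}\label{thm1}
Let $K$ be a finitely generated field of characteristic $p>0$ and $X/K$ a smooth projective variety. If $\Br(X_{K^s})^{G_K}(\ell_0)$ is finite for one prime $\ell_0\neq p$, then so is $\Br(X_{K^s})^{G_K}(\non p)$.
\end{thm}
For finite $K$ this goes back to Tate \cite{Tat} and Lichtenbaum \cite{Lic}, and for general $K$ it is due to Cadoret--Hui--Tamagawa \cite{CHT2}. Their comparison of $\ell$-adic and mod $\ell$ invariants \cite[Thm.~1.3]{CHT1} uses alterations, specialization of tame fundamental groups and Deligne's theory of weights. Qin \cite{Qin} found another proof. It takes the $\ell$-independence of the Tate conjecture (cf.\ \cite{Pal,EKQ}) as an input, and studies the $\ZZ_\ell$-cohomology of a model of $X$ by means of integral hard Lefschetz, the Leray spectral sequence, alterations and purity.

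The proof in \S\S2--3 has none of these steps, and it never considers the cohomology of the total space of a model. It uses the trace formula on a curve, together with two theorems on the closed fibres which \cite{CHT1} and \cite{Qin} also use: Deligne's Riemann hypothesis and Gabber's torsion-freeness theorem. We show that a non-zero invariant Brauer class of large prime order forces a pole of one fixed $L$-function. The only danger is that the pole is cancelled by a zero, and we exclude this as in the classical proof that $L(1,\chi)\neq0$. The same argument gives the $\ell$-independence.

The positivity argument, based on the product $\zeta\cdot L(W)L(W^\vee)L(W\otimes W^\vee)$, is the method of Landau and Ingham (cf.\ \cite{Ing,Sar}). Deligne used the related method of Hadamard and de la Vall\'ee Poussin for $\ell$-adic sheaves \cite[\S2]{Del2}. To apply it modulo $\ell$ we pass to an ultraproduct, as in Cadoret's Weil II with ultraproduct coefficients \cite{Cad}. Our Proposition \ref{nonvan} is a weak form of the weight estimates of Deligne and Cadoret. The point of this note is that the weak form is enough and has a one-page proof.

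\begin{thm}\label{thm2}
Let $K$ be the function field of a smooth irreducible variety $\CY$ over a finite field of characteristic $p$. For an abelian variety $A/K$, put
$$\Sha_\CY(A)=\Ker\Big(H^1(K,A)\lra\prod_{s\in\CY^1}H^1(K_s^{sh},A)\Big).$$
If $\Sha_\CY(A)(\ell_0)$ is finite for one prime $\ell_0\ne p$, then so is $\Sha_\CY(A)(\non p)$.
\end{thm}
This is due to Tate \cite{Tat} and Schneider \cite{Sch} for curves, to Keller \cite{Kel} for abelian schemes over a projective base, and to Qin \cite{Qin} in general. The proof in \S\S4--5 does use alterations. With $\QQ_\ell$-coefficients it follows the outline of \cite{Sch,Kel,EKQ}. Computing the same $L$-function with $\FF_\ell$-coefficients then settles the large primes directly. Thus Weil restriction, Zarhin's theorem and the comparison with Brauer groups, which are used in \cite{Qin}, are not needed.

\subsection{Notation and Terminology}
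\subsubsection*{Fields and varieties}
We write $K^s$ for a separable closure of a field $K$ and $G_K$ for its Galois group. Varieties are separated schemes of finite type over a field, and cohomology is \'etale. The set of codimension one points of $\CY$ is $\CY^1$, and $K_s^{sh}$ is the fraction field of the strict henselization $\CO_{\CY,s}^{sh}$.

The letter $k$ denotes a finite field of characteristic $p$ with $q$ elements, and $\bar Z=Z_{k^s}$ for a variety $Z/k$. We write $\varphi\in G_k$ for the \emph{arithmetic} Frobenius, and $\varphi_u$ for the one at a closed point $u$. If $\varphi$ acts on a finite-dimensional vector space $H$, then
$$e(H)=\text{the multiplicity of $1$ as a root of }\det(T-\varphi\mid H).$$
Thus $e(H)=0$ if and only if $H^\varphi=0$.

\subsubsection*{Coefficients}
The letter $\ell$ denotes a prime different from $p$, and $\Lambda$ denotes one of the fields $\QQ_\ell$ or $\FF_\ell$. A statement holds \emph{for almost all $\Lambda$} if it holds for every $\QQ_\ell$ and for all but finitely many $\FF_\ell$.

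\subsubsection*{Abelian groups}
For an abelian group $M$, we denote by $M[n]$, $M(\ell)$ and $M(\non p)$ its $n$-torsion, its $\ell$-primary torsion and its prime-to-$p$ torsion. Put
$$V_{\QQ_\ell}M=V_\ell M=\big(\varprojlim M[\ell^n]\big)\otimes\QQ,\qquad V_{\FF_\ell}M=M[\ell].$$
Suppose that every $M[\ell]$ is finite. Then $M(\ell)$ is finite if and only if $V_\ell M=0$, and so
\begin{equation}\label{crit}
M(\non p)\text{ is finite}\iff V_\Lambda M=0\text{ for almost all }\Lambda.
\end{equation}

\subsubsection*{Quoted results}
Besides the basic theorems of \'etale cohomology, we use the following.
\begin{itemize}
\item[(D)] \cite[Thm.~1.6]{Del1} For $Z/k$ smooth and projective, the characteristic polynomial of $\varphi^{-1}$ on $H^i(\bar Z,\QQ_\ell)$ lies in $\ZZ[T]$ and does not depend on $\ell$. Its complex roots have absolute value $q^{i/2}$.
\item[(G)] \cite{Gab} For such $Z$, the groups $H^i(\bar Z,\ZZ_\ell)$ are torsion-free for $\ell\gg0$.
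\item[(T)] Let $U/k$ be a smooth connected variety of dimension $m$, and $M$ a finite-dimensional continuous representation of $\pi_1(U)$ over a finite extension of $\Lambda$. Define, with $u$ running over the closed points,
$$L(M,t)=\prod_u\det\big(1-(t/q^m)^{\deg u}\varphi_u\mid M\big)^{-1}.$$
Then
$$L(M,t)=\prod_i\det\big(1-t\varphi\mid H^i(\bar U,M)\big)^{(-1)^{i+1}}.$$
This is the trace formula for $M^\vee(m)$ \cite[Rapport, 3.1; Fonctions $L$ mod $\ell^n$, 2.2]{SGA}, rewritten by Poincar\'e duality.
\item[(H)] \cite[Thm.~13.4.2]{FJ} The field $k(t)$ is Hilbertian. That is, a connected finite \'etale cover of a non-empty open subset of an affine space over $k(t)$ has a connected fibre over some rational point.
\end{itemize}

\section{Preliminary reductions}
\subsection{Compatible systems}\label{compsys}
Let $U/k$ be a smooth connected variety. A \emph{compatible system} on $U$ is a family of finite-dimensional continuous $\Lambda$-representations $M_\Lambda$ of $\pi_1(U)$, given for almost all $\Lambda$, with the following property. For each closed point $u$ there is a polynomial $P_u\in\ZZ[1/p][T]$ whose image in $\Lambda[T]$ is $\det(T-\varphi_u\mid M_\Lambda)$ for every member of the family. The system has \emph{weight $0$} if all complex roots of all $P_u$ have absolute value $1$. In that case $P_u(0)=\pm1$. So compatible systems of weight $0$ are stable under duals, as well as under sums, tensor products and pullbacks.

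If $\pi:\CX\to U$ is smooth and projective, then $R^j\pi_*\Lambda(1)$ is a compatible system, of weight $0$ when $j=2$. For the fields $\QQ_\ell$ this follows from smooth and proper base change and (D), since the constant term of the polynomial in (D) is a power of $p$ up to sign. By (G) applied to one closed fibre, all the lisse sheaves $R^j\pi_*\ZZ_\ell$ are torsion-free for $\ell\gg0$. For these $\ell$ we have $R^j\pi_*\FF_\ell=(R^j\pi_*\ZZ_\ell)/\ell$, which gives the claim for $\FF_\ell$.

\subsection{The Kummer sequence}
Let $X/K$ and $\ell_0$ satisfy the hypothesis of Theorem \ref{thm1}, and put $B=\Br(X_{K^s})$. Choose a smooth connected variety $U/\FF_p$ with function field $K$ over which $X$ extends to a smooth projective $\pi:\CX\to U$.

\begin{prop}\label{kummer}
For $n$ prime to $p$, the group $B[n]$ is finite and $G_K$ acts on it through $\pi_1(U)$. The $V_\Lambda B$ form a compatible system of weight $0$ on $U$.
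\end{prop}
\begin{proof}
The group $N=\NS(X_{K^s})$ is finitely generated and $\Pic^0(X_{K^s})$ is $n$-divisible. So the Kummer sequence gives
$$0\lra N/n\lra H^2(X_{K^s},\mu_n)\lra B[n]\lra0.$$
The middle term is a finite $\pi_1(U)$-module, hence so are the other two. We obtain exact sequences of representations of $\pi_1(U)$
$$0\lra N\otimes\Lambda\lra H^2(X_{K^s},\Lambda(1))\lra V_\Lambda B\lra0.$$
For almost all $\Lambda$ the first term is $(N/N_\tor)\otimes\Lambda$, and the characteristic polynomial of $\varphi_u$ on the lattice $N/N_\tor$ lies in $\ZZ[T]$. The middle terms form a compatible system of weight $0$. Dividing the two monic polynomials gives the required $P_u$.
\end{proof}

\subsection{Reduce to a curve}
\begin{lem}\label{curve}
There are a smooth connected affine curve $C/\FF_p$ and a morphism $C\to U$ such that $(V_{\ell_0}B)^{\pi_1(C)}=0$.
\end{lem}
\begin{proof}
Let $\ell_0^n$ kill $B^{G_K}(\ell_0)$. Let $U'\to U$ be the connected Galois cover whose group is the image of $\pi_1(U)$ in $\Aut(B[\ell_0^{n+1}])$. It is enough to find $C$ with $U'\times_UC$ connected. Indeed, $\pi_1(C)$ and $G_K$ then have the same invariants in $B[\ell_0^{n+1}]$, so $B^{\pi_1(C)}$ has no element of order $\ell_0^{n+1}$.

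If $\dim U=0$, take $C=\mathbb A^1_U$. Otherwise a dense open subset of $U$ is finite \'etale over an open subset of $\Spec\FF_p[t_1,\dots,t_m]$ with $m\geq1$. By (H), we can specialize $t_2,\dots,t_m$ to elements of $\FF_p(t_1)$ so that the fibre of $U'$ is connected. The fibre of $U$ is then $\Spec F$ for a finite extension $F/\FF_p(t_1)$. Spread out $\Spec F\to U$ to a curve with function field $F$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\subsection{Independence of the coefficients}
\begin{lem}\label{indep}
Let $(M_\Lambda)$ be a compatible system on a smooth connected variety $U/k$. Each of the integers
$$\sum_i(-1)^i\dim H^i(\bar U,M_\Lambda),\qquad \sum_i(-1)^ie\big(H^i(\bar U,M_\Lambda)\big)$$
takes one and the same value for almost all $\Lambda$.
\end{lem}
\begin{proof}
The Euler products $L(M_\Lambda,t)$ are the images of a single series $L\in\ZZ[1/p][[t]]$. By (T), $L$ is a rational function over $\QQ_\ell$. It is therefore rational over $\QQ$, because a linear recurrence for its coefficients is a solution of a linear system defined over $\QQ$. Write $gL=f$ with non-zero $f,g\in\ZZ[t]$. This identity persists in $\Lambda[[t]]$. For almost all $\Lambda$, the images of $f$ and $g$ keep their degrees and their orders of vanishing at $t=1$. By (T), the first integer is then $\deg g-\deg f$, and the second is the order of the pole of $f/g$ at $t=1$.
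\end{proof}

\subsection{Non-vanishing}
\begin{prop}\label{nonvan}
Let $(M_\Lambda)$ be a compatible system of weight $0$ on a smooth affine geometrically connected curve $C/k$. Then $e(H^1(\bar C,M_\Lambda))=0$ for almost all $\Lambda$.
\end{prop}
\begin{proof}
For a representation $V$ of $\pi_1(C)$, write $H^i(V)=H^i(\bar C,V)$ and $D_i(V,t)=\det(1-t\varphi\mid H^i(V))$. As $C$ is affine, $H^i(V)=0$ for $i\geq2$, and (T) reads
\begin{equation}\label{LC}
L(V,t)=D_1(V,t)/D_0(V,t).
\end{equation}
For the trivial representation $\one$ we have $D_0=1-t$. Since the zeta function of $C$ has a simple pole at $1/q$, Lemma \ref{indep} proves the proposition for the trivial system.

Suppose that it fails for $(M_\Lambda)$. Then it fails for all $\Lambda$ in a set $\Sigma$ which consists either of one field $\QQ_\ell$ or of infinitely many fields $\FF_\ell$. Let $\bar\Lambda$ be an algebraic closure of $\Lambda\in\Sigma$. By the long exact sequence, $M_\Lambda\otimes\bar\Lambda$ has an irreducible subquotient $W=W_\Lambda$ with
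$$D_1(W,1)=0.$$
Shrinking $\Sigma$ in the infinite case, we may assume that $W$ is never trivial, and that $d=\dim W$ is independent of $\Lambda$ and invertible in $\Lambda$. With $\End^0$ denoting the endomorphisms of trace zero, put
\begin{equation}\label{E}
E=\End(\one\oplus W)=\one\oplus\one\oplus W\oplus W^\vee\oplus\End^0(W).
\end{equation}

\medskip\noindent\emph{Step 1: $\dim H^1(E)$ is bounded on $\Sigma$.}
The function
$$\delta(V)=\dim H^1(V)-\dim H^0(V)+\dim V$$
is additive in exact sequences, and $\delta(V)\geq\dim H^1(V)\geq0$. Since $E$ is a subquotient of $\End(\one\oplus M_\Lambda)\otimes\bar\Lambda$, we get $\dim H^1(E)\leq\delta(\End(\one\oplus M_\Lambda))$. The right side is bounded by Lemma \ref{indep}.

\medskip\noindent\emph{Step 2: passage to complex numbers.}
Let $R=\prod_{\Lambda\in\Sigma}\bar\Lambda$. By the choice of $\Sigma$, the ring $R\otimes\QQ$ is non-zero. Its quotient by a maximal ideal is a field of characteristic $0$ and of cardinality at most that of $\CC$. Hence there is a ring homomorphism $\iota:R\to\CC$.

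Let $V$ be $E$ or one of the summands in \eqref{E}. As $\Lambda$ varies, $L(V,t)$ is a power series over $R$; let $Z(V,t)\in\CC[[t]]$ be its image under $\iota$. By Step 1, $D_0(V,t)$ and $D_1(V,t)$ are polynomials over $R$. So
$$Z(V,t)=\iota D_1(V,t)/\iota D_0(V,t)$$
is a rational function.

For a closed point $x\in C$, number the eigenvalues of $\varphi_x$ on each $W_\Lambda$. This gives $d$ units of $R$, all roots of $P_x$. Their images $\alpha_{x,1},\dots,\alpha_{x,d}\in\CC$ thus have absolute value $1$, and the corresponding numbers for $W^\vee$ are $\alpha_{x,i}^{-1}=\overline{\alpha_{x,i}}$. Each coefficient of an Euler product involves only finitely many factors, so $\iota$ can be applied factor by factor. Therefore the coefficients of $Z(W,t)$ and $Z(W^\vee,t)$ are complex conjugate, and
\begin{equation}\label{log}
\log Z(E,t)=\sum_x\sum_{n\geq1}\big|1+\alpha_{x,1}^n+\dots+\alpha_{x,d}^n\big|^2\,\frac{(t/q)^{n\deg x}}{n}.
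\end{equation}

\medskip\noindent\emph{Step 3: all poles of $Z(E,t)$ in $\CC$ satisfy $|t|=1$ and $t\ne1$.}
Fix a closed point $x$. On the subspace $H^0(E)\subseteq E$ the element $\varphi_x$ acts as $\varphi^{\deg x}$. So $D_0(E,t)$ divides $\det(1-t^{\deg x}\varphi_x\mid E)$ in $R[t]$. After applying $\iota$, the latter polynomial has all its roots on the unit circle. Hence the poles of $Z(E,t)$ lie there.

The representations $W$ and $\End^0(W)$ have no non-zero invariants, the second by Schur's lemma. Thus $D_0(W,1)$ and $D_0(\End^0(W),1)$ are non-zero in every $\bar\Lambda$. They are units of $R$, and so remain non-zero in $\CC$. It follows that $Z(\End^0(W),t)$ is regular at $t=1$ and that $Z(W,1)=0$. By conjugation, $Z(W^\vee,1)=0$. Since $Z(\one,t)$ has at most a simple pole, \eqref{E} shows that $Z(E,t)$ is regular at $t=1$.

\medskip\noindent\emph{Step 4: positivity.}
By \eqref{log}, the Taylor coefficients of $Z(E,t)$ are non-negative. By Step 3, the Taylor series converges for $|t|<1$, and there
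$$|Z(E,t)|\leq Z(E,|t|)\leq Z(E,1)<\infty.$$
So there are no poles on the unit circle either, and $Z(E,t)$ is a polynomial. The coefficients of the series \eqref{log} are non-negative and at most those of its exponential. Hence \eqref{log} is a polynomial too. But for a fixed $x$, compactness of $(S^1)^d$ gives arbitrarily large $n$ such that all the $\alpha_{x,i}^n$ are close to $1$. So \eqref{log} has infinitely many non-zero coefficients, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Take $C$ as in Lemma \ref{curve} and regard it as a curve over its field of constants $k$. By Proposition \ref{kummer}, the $V_\Lambda B$ form a compatible system of weight $0$ on $C$. Lemma \ref{indep} and Proposition \ref{nonvan} show that $e(H^0(\bar C,V_\Lambda B))$ has the same value for almost all $\Lambda$. Now
$$H^0(\bar C,V_\Lambda B)^\varphi=(V_\Lambda B)^{\pi_1(C)},$$
and this vanishes for $\Lambda=\QQ_{\ell_0}$. So the common value is $0$, and
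$$V_\Lambda(B^{G_K})=(V_\Lambda B)^{\pi_1(U)}\subseteq(V_\Lambda B)^{\pi_1(C)}=0$$
for almost all $\Lambda$. By \eqref{crit}, $B^{G_K}(\non p)$ is finite.\qed

\section{Cohomology of varieties over finite fields}
The two lemmas of this section serve only for Theorem \ref{thm2}. The first is a standard d\'evissage (compare \cite{CHT1} and \cite[\S4]{Qin}). The second adapts an argument of Tate \cite{Tat} to open varieties.

\subsection{Alteration}
We use de Jong's theorem \cite[Thm.~4.1]{deJ} in this form: every integral variety $Z/k$ receives a proper surjective generically \'etale morphism from an open subset $Z_1$ of a smooth connected projective variety over $k$.

\begin{lem}\label{weights}
Let $Z/k$ be a variety, and fix integers $i,j$.
\begin{itemize}
\item[(a)] If $i<2j$, then $e(H^i_c(\bar Z,\Lambda(j)))=0$ for almost all $\Lambda$.
\item[(b)] If $i>2j$ and $Z$ is smooth, then $e(H^i(\bar Z,\Lambda(j)))=0$ for almost all $\Lambda$.
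\end{itemize}
\end{lem}
\begin{proof}
Part (b) is Poincar\'e dual to (a). Call $Z$ \emph{good} if (a) holds for all $i<2j$. Smooth projective varieties are good: by (D), $\det(1-\varphi^{-1}\mid H^i(\bar Z,\QQ_\ell(j)))$ is a non-zero element of $\ZZ[1/p]$ independent of $\ell$, and by (G) it reduces to the determinant over $\FF_\ell$ for $\ell\gg0$.

We argue by induction on $\dim Z$. For a dense open $O\subseteq Z$ with complement $D$, there is an exact sequence with coefficients $\Lambda(j)$
$$H_c^{i-1}(\bar D)\lra H^i_c(\bar O)\lra H^i_c(\bar Z)\lra H^i_c(\bar D).$$
As $D$ is good, $Z$ is good if and only if $O$ is. We may therefore assume that $Z$ is integral and that de Jong's morphism $Z_1\to Z$ is finite \'etale. The same equivalence shows that $Z_1$ is good. By the trace map, $H^i_c(\bar Z)\to H^i_c(\bar Z_1)$ is injective whenever the degree is invertible in $\Lambda$. So $Z$ is good.
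\end{proof}

\subsection{Divisor classes}
\begin{lem}\label{div}
Let $Z/k$ be a smooth connected variety, and let $c\in H^2(\bar Z,\QQ_\ell(1))$ come from $\Pic(Z)\otimes\QQ_\ell$. If $c=(\varphi-1)y$ for some $y\in H^2(\bar Z,\QQ_\ell(1))$, then $c=0$.
\end{lem}
\begin{proof}
Pullback along de Jong's morphism $f$ is injective, since $f_*f^*=\deg f$. So we may assume $Z=S-D$, with $S$ smooth, connected and projective of dimension $m$. Consider the exact sequence with coefficients $\QQ_\ell(1)$
$$H^2_{\bar D}(\bar S)\lra H^2(\bar S)\lra H^2(\bar Z)\lra H^3_{\bar D}(\bar S).$$
The last term is dual to $H^{2m-3}(\bar D,\QQ_\ell(m-1))$, so $\varphi-1$ is invertible on it by Lemma \ref{weights}(a). As $(\varphi-1)^2y=0$, the class $y$ lifts to some $y'\in H^2(\bar S)$. Let $N\subseteq H^2(\bar S)$ be the span of the divisor classes. It contains the image of $H^2_{\bar D}(\bar S)$ and a lift of $c$. Hence $(\varphi-1)y'\in N$.

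Numerical and algebraic equivalence of divisors agree up to torsion \cite[XIII, 4.6]{SGA6}. So there are finitely many curves on $\bar S$ such that a class in $N$ of degree zero on all of them vanishes. Choose $n\geq1$ such that $\varphi^n$ fixes these curves. Then
$$(\varphi^n-1)y'=(1+\varphi+\dots+\varphi^{n-1})(\varphi-1)y'$$
lies in $N$ and has degree zero on each curve, so it is zero. Its restriction to $\bar Z$ is $nc$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
Let $k$ be the ground field of $\CY$. By the Lang--N\'eron theorem \cite{LN}, $A(K)$ is finitely generated; let $r$ be its rank. Choose a dense open $U\subseteq\CY$ over which $A$ extends to an abelian scheme $\SA$ with $\SA(U)=A(K)$. We abbreviate $V_\Lambda(A(K^s))$ to $V_\Lambda A$.

\subsection{The Kummer sequence for $A$}
Let $n$ be prime to $p$. In the exact sequence
$$0\lra A(K)/n\lra H^1(K,A[n])\lra H^1(K,A)[n]\lra0,$$
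the preimage of $\Sha_U(A)[n]$ consists of the classes unramified at every $s\in U^1$, because $A(K_s^{sh})=\SA(\CO_{U,s}^{sh})$ is $n$-divisible. By purity of the branch locus, these classes form the finite group $H^1(U,\SA[n])$. So $\Sha_U(A)[n]$ is finite. Taking $n=\ell$, or the limit over the powers of $\ell$, we get for every $\Lambda$ an exact sequence
\begin{equation}\label{selmer}
0\lra A(K)\otimes\Lambda\lra H^1(U,V_\Lambda A)\lra V_\Lambda\Sha_U(A)\lra0.
\end{equation}

\subsection{Shrinking the base}
\begin{lem}\label{shrink}
The inclusion $\Sha_\CY(A)\subseteq\Sha_U(A)$ induces an isomorphism on $V_\ell$.
\end{lem}
\begin{proof}
Only finitely many $s\in\CY^1$ lie outside $U$. By \eqref{selmer}, it is enough to show for each of them that $H^1(U,V_\ell A)\to V_\ell H^1(K_s^{sh},A)$ is zero. Let $I$ be the inertia group and $\kappa$ the residue field at $s$. The map factors through $H^1(I,V_\ell A)^{G_\kappa}$.

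The group $I$ is an extension of $\ZZ_\ell(1)$ by a profinite group of order prime to $\ell$, so $H^1(I,V_\ell A)=(V_\ell A)_I(-1)$. By the Weil pairing, its dual is $(V_\ell A^t)^I$, where $A^t$ is the dual abelian variety. This equals $V_\ell J$, where $J/\kappa$ is the identity component of the special fibre of the N\'eron model of $A^t$ \cite[IX, 2.2]{SGA7}. Thus we need $\Hom_{G_\kappa}(V_\ell J,\QQ_\ell)=0$.

After a finite extension of $\kappa$, Chevalley's structure theorem makes $V_\ell J$ an extension of $V_\ell A'$ by a sum of copies of $\QQ_\ell(1)$, for an abelian variety $A'/\kappa$. Spread out $A'$ over a smooth variety with function field $\kappa$, and take a Frobenius element at a closed point. It does not have the eigenvalue $1$ on $\QQ_\ell(1)$. Nor does it on $V_\ell A'$, because an abelian variety over a finite field has finitely many rational points. The required vanishing follows.
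\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $\pi:\CX\to U$ be the dual abelian scheme of $\SA$. Then $V_\Lambda A=R^1\pi_*\Lambda(1)$, which is a compatible system by \S\ref{compsys}. Put $H^i_\Lambda=H^i(\bar U,V_\Lambda A)$. All assertions below that involve $\Lambda$ are made for almost all $\Lambda$.

Since $(H^0_\Lambda)^\varphi=V_\Lambda(A(K))=0$, we have $e(H^0_\Lambda)=0$. The Hochschild--Serre sequence then gives $H^1(U,V_\Lambda A)=(H^1_\Lambda)^\varphi$. By \eqref{selmer},
\begin{equation}\label{ineq}
r+\dim V_\Lambda\Sha_U(A)\leq e(H^1_\Lambda).
\end{equation}

Multiplication by $2$ on $\CX$ acts on $R^j\pi_*\Lambda(1)$ as $2^j$, and these scalars are distinct in $\Lambda$ for $0\leq j\leq2\dim A$. So the Leray spectral sequence degenerates, and it identifies $H^i_\Lambda$ with the $2$-eigenspace of $[2]^*$ on $H^{i+1}(\bar\CX,\Lambda(1))$, compatibly with $\varphi$. (This is Lieberman's trick.) By Lemma \ref{weights}(b), $e(H^i_\Lambda)=0$ for $i\geq2$. Lemma \ref{indep} now shows that $e(H^1_\Lambda)$ does not depend on $\Lambda$.

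We compute it for $\Lambda=\QQ_{\ell_0}$. By the hypothesis and Lemma \ref{shrink}, $V_{\ell_0}\Sha_U(A)=0$. Hence $(H^1_\Lambda)^\varphi=A(K)\otimes\Lambda$. A point $a\in A(K)=\SA(U)$ corresponds to a rigidified line bundle $\SL_a$ on $\CX$ with $[2]^*\SL_a\cong\SL_a^{\otimes2}$. Under the above identification, the Kummer class of $a$ is $\pm c_1(\SL_a)$: modulo $n$, both are given by the $\SA[n]$-torsor of $n$-th roots of $\SL_a$ in $\Pic_{\CX/U}$. Lemma \ref{div} for $\CX$ therefore shows that the kernel and the image of $\varphi-1$ on $H^1_\Lambda$ meet trivially. Thus $e(H^1_\Lambda)=\dim(H^1_\Lambda)^\varphi=r$.

So the right side of \eqref{ineq} equals $r$, and $V_\Lambda\Sha_U(A)=0$, for almost all $\Lambda$. By \eqref{crit}, $\Sha_U(A)(\non p)$ is finite, and so is its subgroup $\Sha_\CY(A)(\non p)$.\qed

\begin{thebibliography}{CHT2}
\bibitem[Cad]{Cad} A. Cadoret, \emph{The fundamental theorem of Weil II for curves with ultraproduct coefficients}, Oberwolfach report; and \emph{Ultraproduct coefficients in \'etale cohomology -- a survey}. Both are available on the author's web page.

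\bibitem[CHT1]{CHT1} A. Cadoret, C.-Y. Hui and A. Tamagawa, \emph{Geometric monodromy -- semisimplicity and maximality}, Ann. of Math. 186 (2017), 205--236.

\bibitem[CHT2]{CHT2} A. Cadoret, C.-Y. Hui and A. Tamagawa, \emph{$\QQ_\ell$- versus $\FF_\ell$-coefficients in the Grothendieck--Serre/Tate conjectures}, Israel J. Math. 257 (2023).

\bibitem[deJ]{deJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[Del1]{Del1} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem[Del2]{Del2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[EKQ]{EKQ} V. Ertl, T. Keller and Y. Qin, \emph{Comparison of different Tate conjectures}, arXiv:2012.01337.

\bibitem[FJ]{FJ} M. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[Gab]{Gab} O. Gabber, \emph{Sur la torsion dans la cohomologie $\ell$-adique d'une vari\'et\'e}, C. R. Acad. Sci. Paris S\'er. I 297 (1983), 179--182.

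\bibitem[Ing]{Ing} A. E. Ingham, \emph{Note on Riemann's $\zeta$-function and Dirichlet's $L$-functions}, J. London Math. Soc. 5 (1930), 107--112.

\bibitem[Kel]{Kel} T. Keller, \emph{On an analogue of the conjecture of Birch and Swinnerton-Dyer for Abelian schemes over higher dimensional bases over finite fields}, Doc. Math. 24 (2019); arXiv:1410.5294.

\bibitem[LN]{LN} S. Lang and A. N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. 81 (1959), 95--118.

\bibitem[Lic]{Lic} S. Lichtenbaum, \emph{Zeta functions of varieties over finite fields at $s=1$}, in Arithmetic and Geometry I, Progr. Math. 35, Birkh\"auser, 1983.

\bibitem[P\'al]{Pal} A. P\'al, \emph{The $p$-adic monodromy group of abelian varieties over global function fields of characteristic $p$}, Doc. Math. 27 (2022).

\bibitem[Qin]{Qin} Y. Qin, \emph{On geometric Brauer groups and Tate-Shafarevich groups}, arXiv:2012.01681.

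\bibitem[Sar]{Sar} P. Sarnak, \emph{Nonvanishing of $L$-functions on $\Re(s)=1$}, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004.

\bibitem[Sch]{Sch} P. Schneider, \emph{Zur Vermutung von Birch und Swinnerton-Dyer \"uber globalen Funktionenk\"orpern}, Math. Ann. 260 (1982), 495--510.

\bibitem[SGA4h]{SGA} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[SGA6]{SGA6} P. Berthelot, A. Grothendieck and L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Tat]{Tat} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, Exp. 306 (1966).
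\end{thebibliography}

\end{document}
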